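\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Acol}{\mathbf{A}^{\mathrm{col}}}
\newcommand{\Arow}{\mathbf{A}^{\mathrm{row}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
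\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\fn}[1]{\|#1\|_F}

\title{Low-Rank Approximation of Distance Matrices by Uniform Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bA$ be the $m\times n$ matrix of distances between two sets of points in a metric space. Bakshi and Woodruff proved that a rank-$k$ approximation of $\bA$ with additive error $\epsilon\fn{\bA}^2$ can be found in time $\widetilde O((m^{1+\gamma}+n^{1+\gamma})\poly(k/\epsilon))$ for any constant $\gamma>0$, even if the triangle inequality holds only approximately. Their proof, and the simpler one of Indyk, Vakilian, Wagner and Woodruff, estimate row or column norms and then call on general theorems about importance sampling and regression. We give a self-contained proof that needs none of these steps. Once a random row is subtracted from every row of $\bA$, no column is heavy, and so uniform sampling works. The resulting algorithm is non-adaptive and runs in $O((m+n)\poly(k/\epsilon))$ time. Its analysis is one variance computation, used twice.
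\end{abstract}

\section{Introduction}

We consider matrices of the form $\bA_{i,j}=d(p_i,q_j)$, where $p_1,\dots,p_m$ and $q_1,\dots,q_n$ lie in a metric space with distance $d$. Given query access to the entries, a rank $k$ and an accuracy $\epsilon$, the task is to find $\bM\in\R^{m\times k}$ and $\bN\in\R^{n\times k}$ with
\begin{equation}\label{eq:goal}
\fn{\bA-\bM\bN^T}^2\le\fn{\bA-\bA_k}^2+\epsilon\fn{\bA}^2,
\end{equation}
where $\bA_k$ is a best rank-$k$ approximation of $\bA$. Frieze, Kannan and Vempala \cite{FKV04} showed how to reach this accuracy from a few rows or columns drawn in proportion to their squared norms. For a general matrix, drawing such a sample takes $\Omega(mn)$ queries.

Bakshi and Woodruff \cite{BW18} discovered that distance matrices escape this barrier. Their main theorem \cite[Theorem 6.5]{BW18} achieves \eqref{eq:goal} with probability $9/10$ in time $\widetilde O((m^{1+\gamma}+n^{1+\gamma})\poly(k/\epsilon))$, for any small constant $\gamma>0$ and any matrix satisfying an \emph{approximate triangle inequality}. For fixed $k$ and $\epsilon$ it reads $O(m^{1+\gamma}+n^{1+\gamma})$ entries. The proof combines coarse norm estimates, projection-cost preserving sketches, a recursion over rescaled submatrices, and sketched regression.

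The simplest earlier proof we know, and the work closest to ours, is due to Indyk, Vakilian, Wagner and Woodruff \cite{IVWW19}. They use one random row and one random column of a distance matrix to bound all its row norms from above. They then apply two external results: the algorithm of \cite{FKV04} to find one factor, and the active regression algorithm of Chen and Price \cite{CP19} to find the other. This reads $O((m+n)k/\epsilon)$ entries, which they prove optimal when $k/\epsilon=O(\min\{m,n,\max(m,n)^{1/3}\})$. Stronger, relative error guarantees are known for special metrics \cite{BCW20}, but are impossible in sublinear time for general ones \cite{BW18}.

Both proofs work to discover which rows or columns are heavy. Is this necessary? Can one fix all the queries in advance, uniformly at random?

\subsection{Our Results}

We show that uniform sampling suffices, and that it leads to a short proof. The algorithm takes the span of the all-ones vector and some random columns, estimates the projection of $\bA$ onto this span from some random rows, and truncates to rank $k$. Under the hypothesis of \cite{BW18}, it achieves \eqref{eq:goal} with probability $9/10$, reads $O(mk/\epsilon+nk/\epsilon^3)$ entries, and runs in time $O(mk^2/\epsilon^2+nk^2/\epsilon^4)$ (Theorem~\ref{thm:main}). This gives the main theorem of \cite{BW18} with $\gamma=0$ and without logarithmic factors. The only outside facts in the proof are Markov's inequality and the optimality of the truncated singular value decomposition (SVD).

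The dependence on $\epsilon$ in this query bound is worse than in \cite{IVWW19}. For completeness, Section~\ref{sec:queries} gives a variant, with one adaptive round, that reads $O((m+n)k/\epsilon+k^2/\epsilon^4)$ entries. This matches their lower bound throughout its range. The proof of Theorem~\ref{thm:main} does not depend on that section.

\section{Technical Overview}

We write $\bA_{i,*}$ and $\bA_{*,j}$ for rows and columns, $\one$ for an all-ones column vector, and $e_j$ for a standard basis vector. For a matrix $\bZ$, the truncated SVD $\bZ_k$ minimizes $\fn{\bZ-\bY}$ over all $\bY$ of rank at most $k$. It equals $\bZ\bV\bV^T$, where the columns of $\bV$ are the top $k$ right singular vectors. Running times count arithmetic operations, and the SVD of an $a\times b$ matrix is charged $O(ab\min(a,b))$. We assume $1\le k\le\min(m,n)$ and $0<\epsilon\le1$, since a larger $k$ gains nothing and the zero matrix satisfies \eqref{eq:goal} when $\epsilon\ge1$.

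Uniform sampling on its own fails. On the real line, put half of the $p_i$ at $0$ and half at $1$, and put every $q_j$ at $0$ except for one that is very far away. The column of the far point carries almost all of $\fn{\bA}^2$. A small uniform sample misses it, and the other columns do not approximate it. However, this column is almost constant, so it lies close to the span of $\one$.

This is the only obstruction. Two entries of any column differ by at most $d(p_i,p_a)$, a bound that does not depend on the column. So every column is a multiple of $\one$ plus a vector whose squared norm is at most a constant times the \emph{average} squared column norm. We can read off all the multiples of $\one$ from a single row, and sample the remainder uniformly. This gives an unbiased estimate of $\bA$ with small variance in every fixed direction (Lemma~\ref{lem:col}). We use this estimate once for columns, to show that the sampled span contains a good solution, and once for rows, to find one.

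Several ingredients are borrowed. A random reference row and column appear in \cite{IVWW19}, where they define sampling probabilities; here they are subtracted, as a control variate. Fixed vectors are adjoined to the subspace in the algorithm of \cite{BW18} for squared Euclidean distances. Bounding the variance of a Lipschitz function by a mean squared distance is standard. The variance computation, and its use to find a good matrix in the span of a sample, follow \cite{FKV04} and \cite{DKM06}. The truncation step is a standard perturbation argument, as in \cite{TYUC17}. What we have not seen before is the observation that centering makes importance sampling unnecessary for this problem. Each of these steps is proved below.

\section{Uniform Column and Row Sampling}

We need only one of the inequalities assumed in \cite{BW18}.

\begin{definition}(Weak Triangle Inequality.)\label{def:weak}
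A matrix $\bA\in\R^{m\times n}$ satisfies the weak triangle inequality if
\begin{equation}\label{eq:tri}
|\bA_{i,j}-\bA_{a,j}|\le2(\bA_{i,\ell}+\bA_{a,\ell})\qquad\text{for all rows $i,a$ and all columns $j,\ell$,}
\end{equation}
and the same holds for $\bA^T$.
\end{definition}

Distance matrices qualify, because $|d(p_i,q_j)-d(p_a,q_j)|\le d(p_i,p_a)\le d(p_i,q_\ell)+d(p_a,q_\ell)$, and likewise for the transpose. So does every matrix satisfying the approximate triangle inequality of \cite[Definition 3.1]{BW18}. Among other conditions, that definition requires $\max_i|\bA_{i,q}-\bA_{i,r}|\le(1+\eta)(\bA_{p,q}+\bA_{p,r})$ for all $p,q,r$, with $\eta\in[0,1]$, and the same for $\bA^T$. These two conditions imply \eqref{eq:tri} for $\bA^T$ and for $\bA$, respectively.

\begin{lemma}(Column Sampling.)\label{lem:col}
Let $\bA$ satisfy the weak triangle inequality. Draw $a\in[m]$ and $j_1,\dots,j_s\in[n]$ independently and uniformly, and set
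\[
\Acol=\one\bA_{a,*}+\frac ns\sum_{r=1}^s(\bA_{*,j_r}-\bA_{a,j_r}\one)\,e_{j_r}^T .
\]
Then for every fixed matrix $\bV$ with $n$ rows,
\[
\E\,\fn{(\bA-\Acol)\bV}^2\le\frac{16}{s}\fn{\bA}^2\fn{\bV}^2 .
\]
\end{lemma}

\begin{proof}
Let $\bB=\bA-\one\bA_{a,*}$. By \eqref{eq:tri}, for any two columns $j$ and $\ell$,
\[
\E\,\|\bB_{*,j}\|_2^2=\frac1m\sum_{a,i}(\bA_{i,j}-\bA_{a,j})^2\le\frac8m\sum_{a,i}(\bA_{i,\ell}^2+\bA_{a,\ell}^2)=16\|\bA_{*,\ell}\|_2^2 .
\]
Averaging over $\ell$ gives $\E\,\|\bB_{*,j}\|_2^2\le\frac{16}{n}\fn{\bA}^2$ for every $j$.

Given $a$, the matrices $n\bB_{*,j_r}\bV_{j_r,*}$ for $r\in[s]$ are independent and identically distributed with mean $\bB\bV$. Their average minus this mean is $(\Acol-\bA)\bV$. Bounding the variance by the second moment, and then taking the expectation over $a$,
\[
\E\,\fn{(\bA-\Acol)\bV}^2\le\frac ns\sum_{j=1}^n\E\,\|\bB_{*,j}\|_2^2\,\|\bV_{j,*}\|_2^2\le\frac{16}{s}\fn{\bA}^2\fn{\bV}^2.\qedhere
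\]
\end{proof}

Applying the lemma to $\bA^T$ gives the version for rows.

\begin{corollary}(Row Sampling.)\label{cor:row}
Let $\bA$ satisfy the weak triangle inequality. Draw $b\in[n]$ and $i_1,\dots,i_t\in[m]$ independently and uniformly, and set
\begin{equation}\label{eq:row}
\Arow=\bA_{*,b}\one^T+\frac mt\sum_{r=1}^te_{i_r}(\bA_{i_r,*}-\bA_{i_r,b}\one^T).
\end{equation}
Then $\E\,\fn{\bU^T(\bA-\Arow)}^2\le\frac{16}{t}\fn{\bA}^2\fn{\bU}^2$ for every fixed matrix $\bU$ with $m$ rows.
\end{corollary}

\section{A Sublinear Time Algorithm}\label{sec:alg}

\begin{mdframed}[frametitle={Algorithm 1: Low-Rank Approximation by Uniform Sampling.},frametitlerule=true,nobreak=true]
\textbf{Input:} Query access to $\bA\in\R^{m\times n}$, a rank $k$ and an accuracy $\epsilon$.\\
Let $s=\lceil640k/\epsilon\rceil$ and $t=\lceil46080(s+1)/\epsilon^2\rceil$.
\begin{enumerate}
\item Draw $j_1,\dots,j_s\in[n]$ independently and uniformly. Let the columns of $\bU$ be an orthonormal basis for the span of $\one,\bA_{*,j_1},\dots,\bA_{*,j_s}$.
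\item With fresh randomness, draw $b,i_1,\dots,i_t$ as in Corollary~\ref{cor:row} and compute $\bZ=\bU^T\Arow$.
\end{enumerate}
\textbf{Output:} $\bU\bZ_k$, in factored form $\bM\bN^T$.
\end{mdframed}

\begin{theorem}(Sublinear Low-Rank Approximation.)\label{thm:main}
Let $\bA\in\R^{m\times n}$ satisfy the weak triangle inequality. Algorithm 1 reads $O(mk/\epsilon+nk/\epsilon^3)$ entries, chosen non-adaptively, and runs in time $O(mk^2/\epsilon^2+nk^2/\epsilon^4)$. It returns $\bM\in\R^{m\times k}$ and $\bN\in\R^{n\times k}$ such that, with probability at least $9/10$,
\[
\fn{\bA-\bM\bN^T}^2\le\fn{\bA-\bA_k}^2+\epsilon\fn{\bA}^2 .
\]
\end{theorem}

\paragraph{A Good Solution in the Span.}
Let $\bV\in\R^{n\times k}$ hold the top $k$ right singular vectors of $\bA$. For the analysis only, form $\Acol$ from $j_1,\dots,j_s$ and an independent uniform row $a$, and put $\bX=\Acol\bV\bV^T$. This matrix has rank at most $k$. Its columns lie in the span of $\bU$, because those of $\Acol$ do. The two terms of $\bA-\bX=\bA(\bI-\bV\bV^T)+(\bA-\Acol)\bV\bV^T$ are orthogonal, so
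\begin{equation}\label{eq:exists}
\fn{\bA-\bX}^2=\fn{\bA-\bA_k}^2+\alpha^2,\qquad\text{where }\alpha=\fn{(\bA-\Acol)\bV}.
\end{equation}

\paragraph{Truncation.}
Let $\beta=\fn{\bZ-\bU^T\bA}$ and $\bA'=\bA+\bU(\bZ-\bU^T\bA)$. Then $\fn{\bA-\bA'}=\beta$ and $\bU^T\bA'=\bZ$. Expanding the square gives, for every $\bY$,
\[
\fn{\bA'-\bU\bY}^2=\fn{\bA'}^2-\fn{\bZ}^2+\fn{\bZ-\bY}^2 .
\]
Among matrices of rank at most $k$, the choice $\bY=\bZ_k$ minimizes this expression, while $\bY=\bU^T\bX$ gives $\bU\bY=\bX$. Hence
\begin{equation}\label{eq:trunc}
\fn{\bA-\bU\bZ_k}\le\fn{\bA'-\bU\bZ_k}+\beta\le\fn{\bA'-\bX}+\beta\le\fn{\bA-\bX}+2\beta .
\end{equation}

\paragraph{Bounding the Error.}
We have $\fn{\bV}^2=k$ and $\fn{\bU}^2\le s+1$, and $\bU$ is independent of $\Arow$. Lemma~\ref{lem:col} and Corollary~\ref{cor:row} therefore give
\begin{equation}\label{eq:moments}
\E\,\alpha^2\le\frac{\epsilon}{40}\fn{\bA}^2\qquad\text{and}\qquad\E\,\beta^2\le\frac{\epsilon^2}{2880}\fn{\bA}^2 .
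\end{equation}
By Markov's inequality, with probability at least $1-\frac1{20}-\frac1{20}$ we have both $\alpha^2\le\frac\epsilon2\fn{\bA}^2$ and $\beta\le\frac{\epsilon}{12}\fn{\bA}$. In that event \eqref{eq:exists} implies $\fn{\bA-\bX}\le\frac54\fn{\bA}$, and squaring \eqref{eq:trunc} yields
\[
\fn{\bA-\bU\bZ_k}^2\le\fn{\bA-\bA_k}^2+\Big(\frac\epsilon2+\frac{5\epsilon}{12}+\frac{\epsilon^2}{36}\Big)\fn{\bA}^2\le\fn{\bA-\bA_k}^2+\epsilon\fn{\bA}^2 .
\]

\paragraph{Running Time.}
The algorithm reads $s+1$ columns and $t$ rows, whose indices do not depend on $\bA$. Gram--Schmidt finds $\bU$ in $O(ms^2)$ time. Multiplying \eqref{eq:row} by $\bU^T$ term by term gives $\bZ$ in $O(ms+nst)$ time. The SVD of $\bZ$ takes $O(ns^2)$ time and gives $\bZ_k=\mathbf F\bN^T$, where $\mathbf F$ and $\bN$ have $k$ columns, padded with zeros if necessary. Finally, $\bM=\bU\mathbf F$ takes $O(msk)$ time. The total is $O(ms^2+nst)$, and Theorem~\ref{thm:main} follows.\qed

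\section{Optimizing the Number of Queries}\label{sec:queries}

Algorithm 1 reads more rows than columns only to estimate $\bU^T\bA$. If we also restrict the row space, the matrix to be estimated is small, and single entries suffice.

\begin{theorem}(Fewer Queries.)\label{thm:queries}
If $\bA$ satisfies the weak triangle inequality, then \eqref{eq:goal} can be achieved with probability at least $9/10$ by reading $O((m+n)k/\epsilon+k^2/\epsilon^4)$ entries, in time $O((m+n)\poly(k/\epsilon))$.
\end{theorem}

\begin{proof}
Take $s=\lceil1280k/\epsilon\rceil$. Run Step 1 of Algorithm 1 independently on $\bA$ and on $\bA^T$, obtaining $\bU\in\R^{m\times c}$ and $\bW\in\R^{n\times c'}$ with $c,c'\le s+1$. Let $\pi_{i,j}=\|\bU_{i,*}\|_2^2\|\bW_{j,*}\|_2^2/(cc')$. These numbers sum to $1$, and they are positive because both spans contain $\one$. Let $\bZ$ be the average of $h=\lceil2880(s+1)^2/\epsilon^2\rceil$ independent copies of $\bA_{i,j}\bU_{i,*}^T\bW_{j,*}/\pi_{i,j}$, with $(i,j)$ drawn from $\pi$. Output $\bU\bZ_k\bW^T$. This reads $(m+n)s+h$ entries. Since $\pi$ is a product distribution, the time bound is immediate.

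Given $\bU$ and $\bW$, each copy has mean $\bU^T\bA\bW$ and expected squared norm $cc'\fn{\bA}^2$. So $\beta=\fn{\bZ-\bU^T\bA\bW}$ satisfies the second bound in \eqref{eq:moments}.

Define $\bX$ and $\alpha$ as in Section~\ref{sec:alg}, and let $\bL$ be an orthonormal basis for the column space of $\bX$. Form $\Arow$ from the $s$ rows that define $\bW$ and an independent uniform column $b$. The matrix $\bX'=\bL\bL^T\Arow$ has rank at most $k$, columns in the span of $\bU$, and rows in the span of $\bW$. Since $\fn{\bA-\bL\bL^T\bA}\le\fn{\bA-\bX}$,
\[
\fn{\bA-\bX'}^2=\fn{\bA-\bL\bL^T\bA}^2+\fn{\bL^T(\bA-\Arow)}^2\le\fn{\bA-\bA_k}^2+\alpha'^2,
\]
where $\alpha'^2=\alpha^2+\fn{\bL^T(\bA-\Arow)}^2$. As $\bL$ is independent of $\Arow$, Lemma~\ref{lem:col} and Corollary~\ref{cor:row} give $\E\,\alpha'^2\le\frac{32k}{s}\fn{\bA}^2\le\frac{\epsilon}{40}\fn{\bA}^2$.

Finally, $\bA'=\bA+\bU(\bZ-\bU^T\bA\bW)\bW^T$ is at distance $\beta$ from $\bA$ and satisfies $\fn{\bA'-\bU\bY\bW^T}^2=\fn{\bA'}^2-\fn{\bZ}^2+\fn{\bZ-\bY}^2$ for every $\bY$. As in \eqref{eq:trunc}, it follows that $\fn{\bA-\bU\bZ_k\bW^T}\le\fn{\bA-\bX'}+2\beta$. The computation after \eqref{eq:moments} now applies with $\bX'$ and $\alpha'$ in place of $\bX$ and $\alpha$.
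\end{proof}

When $k/\epsilon\le\max(m,n)^{1/3}$, this query bound is $O((m+n)k/\epsilon)$. In particular, for $\gamma\le1/3$, the count $O(m^{1+\gamma}+n^{1+\gamma})$ stated in \cite{BW18} holds with an absolute constant whenever $k/\epsilon\le\max(m,n)^\gamma$. By the lower bound of \cite{IVWW19}, it cannot hold with an absolute constant for unrestricted $k$ and $\epsilon$.

\begin{thebibliography}{IVWW19}

\bibitem[BCW20]{BCW20}
Ainesh Bakshi, Nadiia Chepurko, and David P. Woodruff.
Robust and sample optimal algorithms for PSD low-rank approximation.
In \emph{FOCS}, 2020. arXiv:1912.04177.

\bibitem[BW18]{BW18}
Ainesh Bakshi and David P. Woodruff.
Sublinear time low-rank approximation of distance matrices.
In \emph{NeurIPS}, 2018. Numbering refers to arXiv:1809.06986.

\bibitem[CP19]{CP19}
Xue Chen and Eric Price.
Active regression via linear-sample sparsification.
In \emph{COLT}, 2019.

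\bibitem[DKM06]{DKM06}
Petros Drineas, Ravi Kannan, and Michael W. Mahoney.
Fast Monte Carlo algorithms for matrices I: Approximating matrix multiplication.
\emph{SIAM J. Comput.}, 36(1):132--157, 2006.

\bibitem[FKV04]{FKV04}
Alan Frieze, Ravi Kannan, and Santosh Vempala.
Fast Monte-Carlo algorithms for finding low-rank approximations.
\emph{J. ACM}, 51(6):1025--1041, 2004.

\bibitem[IVWW19]{IVWW19}
Piotr Indyk, Ali Vakilian, Tal Wagner, and David P. Woodruff.
Sample-optimal low-rank approximation of distance matrices.
In \emph{COLT}, 2019. arXiv:1906.00339.

\bibitem[TYUC17]{TYUC17}
Joel A. Tropp, Alp Yurtsever, Madeleine Udell, and Volkan Cevher.
Practical sketching algorithms for low-rank matrix approximation.
\emph{SIAM J. Matrix Anal. Appl.}, 38(4):1454--1485, 2017.

\end{thebibliography}

\end{document}
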